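\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{propx}[thmx]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\md}{\text{-}\mathrm{mod}}
\newcommand{\tilt}{\text{-}\mathsf{tilt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{\mathsf{add}}
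\DeclareMathOperator{\cone}{cone}

\title{Galois coverings, rigidity and mutations: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\B\to\A$ be a Galois $G$-covering of a finite dimensional algebra over an algebraically closed field $\K$. Paquette, Prasad and Wehlau proved that the push-down functor commutes with mutation of support $\tau$-tilting pairs when $G$ is torsion-free, and that every rigid $\A$-module is a push-down when $G$ is finitely generated free. We give short proofs of both theorems. The first is obtained from the cone of one homogeneous map. The second is proved by linear algebra, in every characteristic, without intermediate coverings and without assuming the case $G=\mathbb{Z}$. The argument only needs each non-trivial finitely generated subgroup of $G$ to have a non-zero homomorphism to $(\K,+)$, and an example shows that this condition cannot be weakened.
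\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\K$ is an algebraically closed field and $\A=\K Q/I$ is a finite dimensional algebra, given by a connected bound quiver. The support $\tau$-tilting pairs of Adachi, Iyama and Reiten \cite{AIR} enlarge the class of tilting $\A$-modules so that every indecomposable summand can be exchanged, and in just one way. Covering theory, which goes back to \cite{BG} and \cite{Gab}, studies $\A$ through a Galois covering $\F:\B\to\A$ with group $G$ and its push-down functor $\F_\lambda:\B\md\to\A\md$. By work of Green \cite{Green}, such a covering amounts to a $G$-grading of $\A$, and the push-downs are the $G$-gradable modules. One writes $\A\md_1$ for the modules \emph{of the first kind}, those whose direct summands are all push-downs.

Paquette, Prasad and Wehlau \cite{PPW} brought the two theories together. They introduced support $(G,\tau_\B)$-tilting pairs, which are pairs of $G$-equivariant subcategories of $\B\md$ and are mutated one $G$-orbit at a time; see Section~\ref{sec:orbits}. Their paper has two main results, Theorems A and D, and we give a simpler proof of each. We keep their lettering. The first result is the following.

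\begin{thmx}\label{A}
Let $G$ be torsion-free. A support $(G,\tau_\B)$-tilting pair has exactly one mutation at each of its $G$-orbits of indecomposables, and the diagram
\[
\begin{tikzcd}
s(G,\tau_\B)\tilt \arrow[r,"\F_\lambda"] \arrow[d,"\mu"'] & s\tau_\A\tilt \arrow[d,"\mu"]\\
s(G,\tau_\B)\tilt \arrow[r,"\F_\lambda"] & s\tau_\A\tilt
\end{tikzcd}
\]
commutes, in the sense that $\F_\lambda\,\mu_{\Oc(X)}(\T,\Pc)=\mu_{\F_\lambda X}\,\F_\lambda(\T,\Pc)$.
\end{thmx}

It has two consequences, also due to \cite{PPW}.

\begin{thmx}\label{B}
For $G$ torsion-free, local $(G,\tau_\B)$-tilting finiteness of $\B$ is equivalent to $\tau_\A$-tilting finiteness of $\A$.
\end{thmx}

\begin{propx}\label{C}
For $G$ torsion-free, each connected component of the mutation quiver of $\A$ has either all or none of its vertices in $\A\md_1$. The components of $(\A,0)$ and $(0,\A)$ lie in $\A\md_1$.
\end{propx}

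The proof of Theorem~\ref{A} in \cite{PPW} shows that $\F_\lambda$ preserves minimal left approximations, and then reaches right mutations through the opposite covering and the transpose. We make no attempt to preserve minimality. A homogeneous spanning set of morphisms gives a graded approximation, and the new summand splits off from its cone. With two-term complexes, this works in both directions. Related arguments for tilting modules are due to Le~Meur \cite[Proposition 3.1]{LM}.

The second result concerns \emph{rigid} modules, that is, modules with $\Ext^1_\A(M,M)=0$. Consider the condition
\begin{equation}\label{star}\tag{$*$}
\Hom(H,(\K,+))\neq0\ \text{ for every finitely generated subgroup } 1\neq H\leq G.
\end{equation}
It holds if $G$ is \emph{locally indicable}, meaning that every such $H$ maps onto $\mathbb{Z}$. By the Nielsen--Schreier theorem, free groups are locally indicable.

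\begin{thmx}\label{D}
Suppose that $G$ is free or, more generally, that $G$ satisfies \eqref{star}. Then every rigid $M\in\A\md$ is $G$-gradable and belongs to $\A\md_1$.
\end{thmx}

In \cite{PPW} this is proved for $G$ finitely generated free, and we know of no other proof in that generality. That proof takes the case $G=\mathbb{Z}$ from \cite[Corollary 4.4]{AO} and lifts $M$ along a tower of $\mathbb{Z}$-coverings. It then uses free bases of a descending chain of subgroups, and an exhausting chain of fundamental domains, to get from the tower to $\B$. We replace all of this by one choice: a decomposition of the vector space $M$ which is compatible with the grading of $\A$ in a weak sense and has as many summands as possible. The proof, in Section~\ref{sec:rigid}, takes less than a page and quotes nothing from representation theory.

Several of its ideas have earlier sources. Turning a grading into a self-extension, and taking generalized eigenspaces of a splitting, is a known device; see Keller, Murfet and Van den Bergh \cite{KMV}. An argument of Crawley-Boevey, reported in the introduction of \cite{LM}, settles $G=\mathbb{Z}$ in characteristic zero and $G=\mathbb{Z}/p\mathbb{Z}$ in characteristic $p$. For quivers without relations, lifts to the universal cover come from Ringel's theorem on tree modules \cite{Ringel}, and iterated abelian covers were used by Weist \cite{Weist}; see \cite[Section 3]{Franzen} for both. Our maximal choice is in the spirit of Howie's tower arguments \cite{Howie}, and the word ``folded'' comes from Stallings' foldings of graphs \cite{Stallings}. What we add is a class of decompositions that is stable under the eigenspace construction, so that the construction is needed only once and the characteristic plays no role.

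In Section~\ref{sec:example} we show that Theorem~\ref{D} fails for every group not satisfying \eqref{star}. This also gives a negative answer to \cite[Question 1.1]{PPW}, which asks whether modules with an open orbit are always of the first kind.

\section{Preliminaries}

All modules are finite dimensional left modules, and paths are composed from right to left.

\subsection{Galois coverings and gradings}\label{sec:gradings}

Let $(\Gamma,J)\to(Q,I)$ be a Galois $G$-covering of bound quivers, let $\B=\K\Gamma/J$, and let $\F:\B\to\A$ be the covering functor. Thus $\F g=\F$ for $g\in G$, the group $G$ acts freely and transitively on the vertices of each fibre, and $\F$ induces bijections $\bigoplus_{\F v=y}\B(u,v)\to\A(\F u,y)$. We recall the dictionary of \cite{Green}.

Fix a vertex $\hat x$ above each $x\in Q_0$, and put
\[
\A_g=\bigoplus_{x,y\in Q_0}\F\bigl(\B(\hat x,g^{-1}\hat y)\bigr).
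\]
For every $t\in G$, the functor $\F$ maps $\B(t^{-1}\hat x,(gt)^{-1}\hat y)$ bijectively onto $e_y\A_ge_x$. Hence $\A=\bigoplus_g\A_g$ and $\A_g\A_h\subseteq\A_{gh}$. Paths are homogeneous, and each $e_x$ has degree $1\in G$.

A \emph{grading} of an $\A$-module $M$ is a decomposition $M=\bigoplus_{t\in G}M_t$ with $\A_gM_t\subseteq M_{gt}$. The module is \emph{gradable} if it has one. The formulas
\[
M_t=\bigoplus_{x\in Q_0}X(t^{-1}\hat x),\qquad X(t^{-1}\hat x)=e_xM_t
\]
identify $\B$-modules $X$ with graded $\A$-modules $M$, and morphisms of $\B$-modules with degree-preserving maps. We make this identification from now on.

\subsection{The push-down functor}

By definition $\F_\lambda X(x)=\bigoplus_{\F u=x}X(u)$, so $\F_\lambda$ forgets the grading. The translate $X^g$ is given by $(X^g)_t=X_{tg}$.

Say that an $\A$-linear map $f:X\to Y$ between graded modules has \emph{degree $g$} if $f(X_t)\subseteq Y_{tg}$ for all $t$. Equivalently, it is degree-preserving as a map $X\to Y^g$, or as a map $X^{g^{-1}}\to Y$. The homogeneous components of an $\A$-linear map are $\A$-linear, so
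\begin{equation}\label{hom}
\Hom_\A(\F_\lambda X,\F_\lambda Y)=\bigoplus_{g\in G}\Hom_\B(X,Y^g).
\end{equation}
Likewise, a chain map between bounded complexes of $\B$-modules, taken after forgetting the gradings, is a sum of homogeneous chain maps.

The indecomposable projective $\B$-modules are the translates of the $\A e_x$. The radical of $\A$ is graded, so $\F_\lambda$ preserves minimal projective presentations. We also use the classical isomorphism $\F_\lambda\tau_\B X\cong\tau_\A\F_\lambda X$ for the Auslander--Reiten translates \cite[Section 3.6]{Gab}. The next lemma is also due to Gabriel \cite[Section 3.5]{Gab}; we include a proof.

\begin{lem}\label{gabriel}
Let $G$ be torsion-free. Then $\F_\lambda$ induces a bijection from the $G$-orbits of isomorphism classes of indecomposable $\B$-modules to the isomorphism classes of indecomposable gradable $\A$-modules. Direct summands of gradable modules are gradable.
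\end{lem}

\begin{proof}
Let $X$ be an indecomposable $\B$-module and let $E=\End_\A(\F_\lambda X)$. A homogeneous element of $E$ of degree $g\neq1$ is nilpotent, since $g$ has infinite order. One of degree $1$ is a scalar plus a nilpotent, by Fitting's lemma. So the non-invertible homogeneous elements are nilpotent, and they span an ideal $R$ with $E=\K+R$. The image of $R$ in a simple quotient $M_n(\K)$ of $E$ is an ideal of traceless matrices, hence is zero. Therefore $E$ is local and $\F_\lambda X$ is indecomposable.

If $f=\sum_gf_g:\F_\lambda X\to\F_\lambda Y$ is an isomorphism, then $1=\sum_gf^{-1}f_g$ in the local ring $E$. So some $f_g$ is invertible, and $X\cong Y^g$. The remaining assertions follow from the Krull--Schmidt theorem.
\end{proof}

\subsection{Facts from $\tau$-tilting theory}

A pair $(M,P)$ of $\A$-modules, with $P$ projective, is \emph{$\tau_\A$-rigid} if $\Hom_\A(M,\tau_\A M)=0=\Hom_\A(P,M)$. Write $|M|$ for the number of isomorphism classes of indecomposable summands of $M$. A $\tau_\A$-rigid pair is \emph{support $\tau_\A$-tilting} if $|M|+|P|=|\A|$, and \emph{almost complete} if $|M|+|P|=|\A|-1$. The isomorphism classes of basic support $\tau_\A$-tilting pairs form the set $s\tau_\A\tilt$.

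To a $\tau_\A$-rigid pair one attaches the complex
\[
C(M,P)=\bigl(P^{-1}\oplus P\xrightarrow{(d\ \ 0)}P^0\bigr)
\]
in degrees $-1$ and $0$, where $d$ is a minimal projective presentation of $M$. Thus $H^0C(M,P)=M$. We need the following standard results, none of which involves a covering.

\begin{thm}[{\cite[Theorems 2.18 and 3.2, Corollaries 3.8 and 3.9]{AIR}}]\label{exchange}
A basic almost complete pair $(M,P)$ is a direct summand of exactly two elements $(M_1,P_1)$ and $(M_2,P_2)$ of $s\tau_\A\tilt$. Put $U=C(M,P)$ and write $C(M_i,P_i)=U\oplus V_i$. Then one of the following holds in the homotopy category $K^b(\mathsf{proj}\,\A)$:
\begin{enumerate}
\item $V_2$ is the cone of a minimal left $\add U$-approximation $V_1\to U'$;
\item $V_2[1]$ is the cone of a minimal right $\add U$-approximation $U'\to V_1$.
\end{enumerate}
\end{thm}

One writes $(M_2,P_2)=\mu_X(M_1,P_1)$, where $X$ is the indecomposable summand that has been removed. The \emph{mutation quiver} has vertex set $s\tau_\A\tilt$, and two pairs are joined when they are mutations of each other.

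\begin{thm}[{\cite[Theorem 2.10, Corollary 2.38]{AIR}}]\label{finite}
Every indecomposable $\tau_\A$-rigid module occurs in some support $\tau_\A$-tilting pair. If the mutation quiver has a finite connected component, then it is connected.
\end{thm}

\subsection{Conventions}

The group $G$ is torsion-free in Sections~\ref{sec:orbits}, \ref{sec:mutations} and \ref{sec:consequences}, and arbitrary in Sections~\ref{sec:rigid} and \ref{sec:example}. Subcategories are full and closed under finite direct sums and direct summands. Two subcategories of $\B\md$ are identified when they have the same objects up to isomorphism; this is how we read the word ``equivalent'' in \cite{PPW}.

\section{Mutations of $G$-orbits}\label{sec:orbits}

The definitions in this section come from \cite{PPW}. Let $\Oc(X)$ be the orbit $\{X^g\mid g\in G\}$. A subcategory $\T\subseteq\B\md$ is \emph{$G$-equivariant} if it is closed under translation, and $|\T|_G$ then counts its orbits of indecomposables.

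\begin{defn}
A \emph{$(G,\tau_\B)$-rigid pair} $(\T,\Pc)$ consists of $G$-equivariant subcategories $\T\subseteq\B\md$ and $\Pc\subseteq\mathsf{proj}\,\B$ such that $\Hom_\B(\T,\tau_\B\T)=0=\Hom_\B(\Pc,\T)$. It is \emph{support $(G,\tau_\B)$-tilting} if $|\T|_G+|\Pc|_G=|\A|$. The set of these pairs is $s(G,\tau_\B)\tilt$.
\end{defn}

\begin{defn}
Let $(\T,\Pc)\in s(G,\tau_\B)\tilt$, and let $X$ be an indecomposable object of $\T$ or of $\Pc$. Let $(\T',\Pc')$ be the pair generated by the orbits other than $\Oc(X)$. A \emph{mutation} $\mu_{\Oc(X)}(\T,\Pc)$ is an element of $s(G,\tau_\B)\tilt$ that contains $(\T',\Pc')$ componentwise and is different from $(\T,\Pc)$.
\end{defn}

For an equivariant pair with finitely many orbits, put $\F_\lambda(\T,\Pc)=(\F_\lambda T,\F_\lambda Z)$, where $T$ and $Z$ are direct sums of one indecomposable from each orbit of $\T$ and of $\Pc$, respectively.

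\section{Mutations and the push-down functor}\label{sec:mutations}

We first match the pairs on the two sides, as in \cite{PPW}.

\begin{prop}\label{dictionary}
The map $\F_\lambda$ is a bijection from the $(G,\tau_\B)$-rigid pairs with finitely many orbits to the isomorphism classes of basic $\tau_\A$-rigid pairs $(M,P)$ with $M$ gradable. Orbits correspond to indecomposable summands, and inclusions of pairs correspond to direct summands.
\end{prop}

\begin{proof}
If the rigidity conditions are dropped on both sides, this is Lemma~\ref{gabriel}. The rigidity conditions agree, because \eqref{hom} gives
\begin{align*}
\Hom_\A(\F_\lambda T,\tau_\A\F_\lambda T)&\cong\bigoplus_{g\in G}\Hom_\B(T,\tau_\B T^g),\\
\Hom_\A(\F_\lambda Z,\F_\lambda T)&\cong\bigoplus_{g\in G}\Hom_\B(Z,T^g).\qedhere
\end{align*}
\end{proof}

The substance of Theorem~\ref{A} is the next statement.

\begin{prop}\label{mutation}
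Let $(M_1,P_1),(M_2,P_2)\in s\tau_\A\tilt$ be mutations of each other. If $M_1$ is gradable, then so is $M_2$.
\end{prop}

\begin{proof}
Use the notation of Theorem~\ref{exchange}. The summands of $M_1$ and $P_1$ are gradable, so we may regard $U$ and $V_1$ as complexes of $\B$-modules. Since $M_2=M\oplus H^0V_2$, it suffices by Lemma~\ref{gabriel} to find $H^0V_2$ as a direct summand of a gradable module.

In case (1), choose homogeneous chain maps $f_1,\dots,f_r$, of degrees $g_1,\dots,g_r$, that span the space of all $\A$-linear chain maps $V_1\to U$. Then
\[
f=(f_i)_i:V_1\longrightarrow U^{g_1}\oplus\dots\oplus U^{g_r}
\]
is degree-preserving, so the cohomology modules of $\cone f$ are graded. Now forget the gradings. The map $f$ is a left $\add U$-approximation in $K^b(\mathsf{proj}\,\A)$, so it is the direct sum of a minimal one and a map $0\to U''$. Thus $\cone f\cong V_2\oplus U''$, and $H^0V_2$ is a summand of $H^0(\cone f)$.

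In case (2), a homogeneous spanning set of chain maps $U\to V_1$ gives in the same way a degree-preserving right approximation $f:\bigoplus_iU^{g_i^{-1}}\to V_1$. Now $\cone f\cong(V_2\oplus U'')[1]$, and $H^0V_2$ is a summand of $H^{-1}(\cone f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Proposition~\ref{dictionary}, $\F_\lambda$ embeds $s(G,\tau_\B)\tilt$ in $s\tau_\A\tilt$. It identifies the mutations of $(\T,\Pc)$ at $\Oc(X)$ with the gradable completions of the almost complete pair $\F_\lambda(\T',\Pc')$ other than $\F_\lambda(\T,\Pc)$. By Theorem~\ref{exchange} there is exactly one other completion, namely $\mu_{\F_\lambda X}\F_\lambda(\T,\Pc)$. It is gradable by Proposition~\ref{mutation}.
\end{proof}

\section{Modules of the first kind and $G$-gradable modules}

\subsection{Consequences of mutation}\label{sec:consequences}

By Lemma~\ref{gabriel}, the category $\A\md_1$ consists here of the gradable modules.

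\begin{proof}[Proof of Proposition~\ref{C}]
Apply Proposition~\ref{mutation} along a walk in the mutation quiver, and recall that projective modules are gradable.
\end{proof}

The algebra $\A$ is \emph{$\tau_\A$-tilting finite} if it has finitely many indecomposable $\tau_\A$-rigid modules up to isomorphism. The category $\B$ is \emph{locally $(G,\tau_\B)$-tilting finite} if each vertex of $\Gamma$ lies in the support of only finitely many indecomposables $X$, up to isomorphism, with $\Hom_\B(X,\tau_\B X^g)=0$ for all $g$. (Indecomposability is implicit in the definition given in \cite{PPW}.)

\begin{proof}[Proof of Theorem~\ref{B}]
An orbit of indecomposable $\B$-modules has a member supported at one of the finitely many vertices $\hat x$, and it has only finitely many members supported at any given vertex. By Proposition~\ref{dictionary}, the condition on $\B$ therefore says that $\A$ has finitely many \emph{gradable} indecomposable $\tau_\A$-rigid modules. This holds if $\A$ is $\tau_\A$-tilting finite. Conversely, if it holds, then the component of $(\A,0)$ is finite by Proposition~\ref{C}, and $\A$ is $\tau_\A$-tilting finite by Theorem~\ref{finite}.
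\end{proof}

\subsection{Rigid modules}\label{sec:rigid}

From the preceding sections we now need only the grading of $\A$ and the fact that gradable modules are push-downs.

Let $M$ be an $\A$-module, and let $M=W_1\oplus\dots\oplus W_r$ be a decomposition into non-zero vector subspaces. For a linear operator $u$ on $M$, in particular for an element of $\A$, write $u_{ji}:W_i\to W_j$ for its blocks.

\begin{defn}
The \emph{quiver} $\Delta$ of the decomposition has vertices $1,\dots,r$. It has one arrow $i\xrightarrow{g}j$, labelled by $g\in G$, whenever $a_{ji}\neq0$ for some $a\in\A_g$. The decomposition is \emph{folded} if distinct arrows with the same label have distinct tails and distinct heads.
\end{defn}

The quiver $\Delta$ is finite, because only finitely many $\A_g$ are non-zero.

\begin{proof}[Proof of Theorem~\ref{D}]
Direct summands of rigid modules are rigid, so it is enough to grade a rigid module $M\neq0$. The decomposition with $r=1$ is folded, and always $r\leq\dim M$. Fix a folded decomposition with $r$ as large as possible.

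Choose a spanning tree in each connected component of $\Delta$. Working outward from a root in each tree, choose $t_1,\dots,t_r\in G$ so that $t_j=gt_i$ for every arrow $i\xrightarrow{g}j$ of the trees. Let $H$ be the finitely generated subgroup
\[
H=\bigl\langle\,t_j^{-1}gt_i\ \bigm|\ i\xrightarrow{g}j\text{ an arrow of }\Delta\,\bigr\rangle\leq G.
\]
If $H=1$, then placing each $W_i$ in degree $t_i$ is a grading of $M$. By \eqref{star}, it therefore suffices to show that every homomorphism $\chi:H\to(\K,+)$ is zero.

Extend $\chi$ by zero to a function on $G$, and define a linear map $\delta:\A\to\End_\K(M)$ by
\[
\delta(a)_{ji}=\chi(t_j^{-1}gt_i)\,a_{ji}\qquad(a\in\A_g).
\]
Let $a\in\A_g$ and $b\in\A_h$. If $a_{lj}b_{ji}\neq0$, then $t_l^{-1}gt_j$ and $t_j^{-1}ht_i$ lie in $H$, so
\[
\chi(t_l^{-1}ght_i)=\chi(t_l^{-1}gt_j)+\chi(t_j^{-1}ht_i).
\]
Multiplying by $a_{lj}b_{ji}$ and summing over $j$ gives $\delta(ab)=\delta(a)b+a\delta(b)$. Hence $a\mapsto\left[\begin{smallmatrix}a&\delta(a)\\0&a\end{smallmatrix}\right]$ makes $M\oplus M$ into a self-extension of $M$. Since $M$ is rigid, this extension has an $\A$-linear section $m\mapsto(Dm,m)$. In other words,
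\[
\delta(a)=Da-aD\qquad(a\in\A).
\]

Let $\alpha:i\xrightarrow{g}j$ be an arrow, put $c_\alpha=\chi(t_j^{-1}gt_i)$, and let $a\in\A_g$. As the decomposition is folded, $a_{li}=0$ for $l\neq j$ and $a_{jl}=0$ for $l\neq i$. So the $(j,i)$ block of the last equation is $c_\alpha a_{ji}=D_{jj}a_{ji}-a_{ji}D_{ii}$, that is,
\[
(D_{jj}-\lambda-c_\alpha)\,a_{ji}=a_{ji}\,(D_{ii}-\lambda)\qquad(\lambda\in\K).
\]
Writing $W_{i,\lambda}\subseteq W_i$ for the generalized $\lambda$-eigenspace of $D_{ii}$, we obtain
\begin{equation}\label{shift}
\A_gW_{i,\lambda}\subseteq W_{j,\lambda+c_\alpha}.
\end{equation}

The non-zero $W_{i,\lambda}$ form a new decomposition of $M$, and it is again folded. Indeed, by \eqref{shift} each of its arrows has the form $(i,\lambda)\xrightarrow{g}(j,\lambda+c_\alpha)$ for an arrow $\alpha:i\xrightarrow{g}j$ of $\Delta$. The label together with either endpoint determines $\alpha$, and hence determines the other endpoint.

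By the maximality of $r$, each $D_{ii}$ has a single eigenvalue $\lambda_i$. Then \eqref{shift} gives $c_\alpha=\lambda_j-\lambda_i$ for every arrow $\alpha$ from $i$ to $j$. On the spanning trees $c_\alpha=\chi(1)=0$, so $\lambda_i$ is constant on each connected component of $\Delta$. Hence $c_\alpha=0$ for every arrow. Thus $\chi$ vanishes on the generators of $H$, as required.
\end{proof}

\section{Example}\label{sec:example}

The following example is not needed for the proofs above. It shows that \eqref{star} is the exact condition on $G$ in Theorem~\ref{D}.

\begin{ex}
Let $H\neq1$ be a finitely generated subgroup of $G$ with $\Hom(H,(\K,+))=0$. For $S\subseteq H$, call a function $c:S\to\K$ \emph{additive} if $c(st)=c(s)+c(t)$ whenever $s,t,st\in S$.

We claim that some finite generating set $S$ of $H$, containing $1$, carries no non-zero additive function. Take a finite generating set $S_1$ that contains $1$ and is closed under inverses, and let $S_n$ be the set of products of $n$ of its elements. An additive function on $S_n$ is determined by its restriction to $S_1$. These restrictions form a descending chain of subspaces of $\K^{S_1}$. An element of their intersection extends to a homomorphism $H\to(\K,+)$, and so is zero. Hence $S=S_n$ works for large $n$.

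Let $Q$ have vertices $x,y,z$, and arrows $a_s:x\to y$ and $b_s:y\to z$ for $s\in S$. Put
\[
I=\langle\,b_sa_t-b_1a_{st}\mid s,t,st\in S\,\rangle.
\]
Let $\Gamma$ have vertex set $Q_0\times G$, with arrows $(x,g)\to(y,sg)$ above $a_s$ and $(y,g)\to(z,sg)$ above $b_s$. Let $J$ be generated by the lifts of the relations. With the action $h(v,g)=(v,gh^{-1})$ this is a Galois $G$-covering, and it is connected if $H=G$. For the lifts $\hat v=(v,1)$, the arrows $a_s$ and $b_s$ have degree $s$.

Let $M$ be the module with $\K$ at each vertex and the identity on each arrow. It is not gradable: the lines $M(x)$ and $M(y)$ would be homogeneous, of degrees $g$ and $g'$ say, with $g'=sg$ for all $s\in S$, whereas $|S|\geq2$.

However, $M$ is rigid. In a self-extension, each arrow $\gamma$ acts by a matrix $\left[\begin{smallmatrix}1&c(\gamma)\\0&1\end{smallmatrix}\right]$. After changing bases at $y$ and $z$, we may assume $c(a_1)=c(b_1)=0$. The relations then say that $c(b_s)+c(a_t)=c(a_{st})$ whenever $s,t,st\in S$. Taking $t=1$ gives $c(b_s)=c(a_s)$, so $s\mapsto c(a_s)$ is additive. Therefore $c=0$ and the extension splits.

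In particular, take for $G=H$ Higman's group \cite{Higman}
\[
\bigl\langle\,g_i,\ i\in\mathbb{Z}/4\mathbb{Z}\ \bigm|\ g_{i+1}g_ig_{i+1}^{-1}=g_i^2\,\bigr\rangle.
\]
Its abelianization is trivial. It is infinite and torsion-free, being an iterated amalgam of copies of $\mathbb{Z}[\tfrac12]\rtimes\mathbb{Z}$; see \cite[Sections I.1.3 and I.1.4]{Serre}. A rigid module has an open orbit in its module variety, by Voigt's lemma \cite[Section 1]{GabOpen}. So in every characteristic there is a connected Galois covering with torsion-free group, and a module with an open orbit that is not of the first kind.
\end{ex}

\end{document}
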